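\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}

\begin{document}

\title{\Large \bf A Short Proof of the Global Heat Kernel Estimates for
Fractional Laplacians in Half-Space-Like and Exterior Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Tokle extended the short time estimates of Chen, Kim and Song for the
Dirichlet heat kernel $p_D$ of the fractional Laplacian to all times, in
half-space-like and in exterior $C^{1,1}$ open sets. We give a short proof of
their theorems from the same starting point. The main difficulty is a lower
bound for $p_D$ far from a compact obstacle. We obtain it by bounding the
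difference $p-p_D$ from above, where $p$ is the free kernel. Two one-step
estimates show that this difference is at most a small multiple of $p$,
uniformly in time. The argument needs no Harnack inequality and no separation
into near-diagonal and off-diagonal regions. It also gives the estimates for
censored stable processes in exterior open sets.
\end{abstract}

\section{Introduction}

Let $d\ge1$ and $0<\alpha<2$, and let $X=\{X_t,\P_x\}$ be the symmetric
$\alpha$-stable process in $\R^d$. This is the L\'evy process with
$\E_0[e^{i\langle\xi,X_t\rangle}]=e^{-t|\xi|^\alpha}$, and its generator is the
fractional Laplacian $-(-\Delta)^{\alpha/2}$. By a classical estimate
(\cite{BG}; see also \cite{CK}), its transition density satisfies
\begin{equation}\label{E:free}
 C_1^{-1}\left(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\right)
 \le p(t,x,y)\le
 C_1\left(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\right)
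\end{equation}
for all $t>0$ and $x,y\in\R^d$, with $C_1=C_1(d,\alpha)$. As usual, $\wedge$ and
$\vee$ stand for minimum and maximum, and $f\asymp g$ means that
$c^{-1}g\le f\le cg$ for some constant $c\ge1$.

Given an open set $D\subsetneq\R^d$, put $\delta_D(x):=\operatorname{dist}(x,D^c)$
and $\tau_D:=\inf\{t>0:X_t\notin D\}$. The process killed at time $\tau_D$ has
the transition density
\begin{equation}\label{E:hunt}
 p_D(t,x,y)=p(t,x,y)-\E_x\left[p(t-\tau_D,X_{\tau_D},y);\,\tau_D<t\right],
 \qquad x,y\in D.
\end{equation}
We set $p_D(t,x,y):=0$ if $x$ or $y$ lies outside $D$. The kernel $p_D$ is
symmetric, has the semigroup property, increases with $D$, and satisfies
$0\le p_D\le p$ (see, e.g., \cite[Section 2]{BGR}).

For $d\ge2$, the set $D$ is called $C^{1,1}$ if there are $R_0,\Lambda_0>0$ with
the following property. Within distance $R_0$ of any boundary point, and in
suitable orthonormal coordinates, $D$ is the region above the graph of a
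function whose gradient is bounded by $\Lambda_0$ and is $\Lambda_0$-Lipschitz.
For $d=1$ the term means that $D$ is a union of open intervals whose lengths
and mutual distances are bounded away from zero. Connectedness is not required.
In such sets the short time behavior of $p_D$ was found by Chen, Kim and Song.

\begin{thm}[Theorem 1.1(i) of \cite{CKS}]\label{T:short}
If $D\subset\R^d$ is a $C^{1,1}$ open set, then on $(0,1]\times D\times D$,
\[
 p_D(t,x,y)\asymp
 \left(1\wedge\frac{\delta_D(x)}{t^{1/\alpha}}\right)^{\alpha/2}
 \left(1\wedge\frac{\delta_D(y)}{t^{1/\alpha}}\right)^{\alpha/2}p(t,x,y).
\]
\end{thm}

Write $H_a:=\{x\in\R^d:x_d>a\}$. An open set $D$ is \emph{half-space-like} if
some isometry places it between two of the half-spaces $H_a$, and it is
\emph{exterior} if $D^c$ is compact. Starting from Theorem \ref{T:short}, Chen
and Tokle \cite{CT} proved the following two theorems. Our purpose is to give
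a simpler proof of them.

\begin{thm}\label{T:half}
Let $d\ge1$, and let $D\subset\R^d$ be a half-space-like $C^{1,1}$ open set. On
$(0,\infty)\times D\times D$,
\begin{equation}\label{E:half}
 p_D(t,x,y)\asymp
 \left(1\wedge\frac{\delta_D(x)}{t^{1/\alpha}}\right)^{\alpha/2}
 \left(1\wedge\frac{\delta_D(y)}{t^{1/\alpha}}\right)^{\alpha/2}
 \left(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\right).
\end{equation}
\end{thm}

\begin{thm}\label{T:ext}
Let $d>\alpha$, and let $D\subset\R^d$ be an exterior $C^{1,1}$ open set. On
$(0,\infty)\times D\times D$,
\begin{equation}\label{E:ext}
 p_D(t,x,y)\asymp
 \left(1\wedge\frac{\delta_D(x)}{1\wedge t^{1/\alpha}}\right)^{\alpha/2}
 \left(1\wedge\frac{\delta_D(y)}{1\wedge t^{1/\alpha}}\right)^{\alpha/2}
 \left(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\right).
\end{equation}
\end{thm}

For $t\le1$ both statements are special cases of Theorem \ref{T:short}, so the
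problem concerns $t\ge1$. In that range the two estimates differ only in the
length with which $\delta_D$ is compared. This length is $t^{1/\alpha}$ in
\eqref{E:half} and $1$ in \eqref{E:ext}.

We prove the theorems in Sections \ref{S:half} and \ref{S:ext}. Theorem
\ref{T:short} is the only estimate of a killed kernel that these proofs take
from the literature, and no result of \cite{CT} is assumed. The next lemma
shows that in both cases we may discard the points near the boundary. The idea
of moving points inward by means of the time-one estimate comes from
\cite[Lemma 1.6]{CT}. We apply it to the quotient of the two sides of the
desired estimate, which leaves no boundary factors to be matched afterwards.

\begin{lemma}\label{L:reduce}
Let $D$ be open, let $\beta>0$, and put
$w_\ell(x):=(1\wedge\delta_D(x)/\ell)^\beta$. Let $k(t,x,y)\ge0$ be a symmetric
kernel on $D$ with the semigroup property, such that
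\begin{equation}\label{E:one}
 k(1,x,y)\asymp w_1(x)w_1(y)p(1,x,y)\qquad\text{on }D\times D.
\end{equation}
Let $F\subset D$ and $L>0$ be such that each point of $D$ is within distance $L$
of a point of $F$. If, for some function $\ell(t)\ge1$, the estimate
\[
 k(t,x,y)\asymp w_{\ell(t)}(x)\,w_{\ell(t)}(y)\,p(t,x,y)
\]
holds on $[1,\infty)\times F\times F$, then it holds on
$[1,\infty)\times D\times D$.
\end{lemma}

\begin{proof}
Let $t\ge1$ and $\ell\ge1$, and let $x,x',y\in D$ with $|x-x'|\le L$. No constant
below depends on these variables. A $1$-Lipschitz function $f\ge1$ satisfies
$f(x)\le(1+L)f(x')$. Since
\[
 p(t,x,y)\asymp\frac{t}{(t^{1/\alpha}\vee|x-y|)^{d+\alpha}}
 \qquad\text{and}\qquad
 \frac{w_\ell(x)}{w_1(x)}=\left(1\wedge\frac{1\vee\delta_D(x)}{\ell}\right)^{\beta},
\]
each of these two quantities changes by at most a constant factor when $x$ is
replaced by $x'$. The same is true of $k(t,x,y)/w_1(x)$. For $t=1$ this follows
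from \eqref{E:one}, and for $t>1$ it then follows from
$k(t,x,y)=\int_Dk(1,x,z)k(t-1,z,y)\,dz$. Hence the quotient
\[
 Q(x,y):=\frac{k(t,x,y)}{w_\ell(x)w_\ell(y)p(t,x,y)}
\]
satisfies $Q(x,y)\asymp Q(x',y)$. As $Q$ is symmetric, we can take
$\ell=\ell(t)$ and move first $x$ and then $y$ into $F$, where $Q\asymp1$.
\end{proof}

The Brownian counterparts of Theorems \ref{T:half} and \ref{T:ext} are due to
Song \cite{S} and to Zhang \cite{Z}, who relied on the interior estimates of
Grigor'yan and Saloff-Coste \cite{GSC}. Independently of \cite{CT}, Bogdan,
Grzywny and Ryznar \cite{BGR} obtained Theorem \ref{T:ext} from a factorization
of $p_D$ in terms of survival probabilities. Their proof rests on the boundary
Harnack principle and the Ikeda--Watanabe formula rather than on Theorem
\ref{T:short}, and it applies to many more open sets. Extensions to other jump
processes can be found in \cite{BGR2,CKS3,Kim}.

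Our proof of Theorem \ref{T:half} is a shortened form of the one in \cite{CT}.
The real change is in Theorem \ref{T:ext}, where most of the work in \cite{CT}
goes into showing that $p_D\ge cp$ far from $D^c$. Near the diagonal, that bound
is assembled from the parabolic Harnack inequality, an on-diagonal lower bound,
and a comparison with a tangent half-space \cite[Lemmas 3.3--3.5]{CT}. The
interior bounds of \cite{Kim} also use the parabolic Harnack inequality. We
estimate $p-p_D$ instead. By \eqref{E:free}, $p$ is comparable to the minimum of
two functions, so it is enough to bound $p-p_D$ by a small multiple of each.
One bound comes from \eqref{E:hunt}, by the computation in
\cite[Lemma 3.6]{CT}. The other comes from splitting the time interval in half.
That device is familiar from proofs of heat kernel \emph{upper} bounds, for
instance in the comparison inequalities of Grigor'yan, Hu and Lau \cite{GHL}.
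Our contribution is the observation that these two bounds together give the
whole interior lower estimate.

The same steps apply to the censored $\alpha$-stable process in $D$, whose
definition is recalled in Section \ref{S:cens}. Denote its transition density
by $q_D$. Here the short time estimate reads as follows.

\begin{thm}[Theorem 1.1(i) of \cite{CKS2}]\label{T:cshort}
If $1<\alpha<2$ and $D\subset\R^d$ is a $C^{1,1}$ open set, then on
$(0,1]\times D\times D$,
\[
 q_D(t,x,y)\asymp
 \left(1\wedge\frac{\delta_D(x)}{t^{1/\alpha}}\right)^{\alpha-1}
 \left(1\wedge\frac{\delta_D(y)}{t^{1/\alpha}}\right)^{\alpha-1}p(t,x,y).
\]
\end{thm}

From it we recover the remaining heat kernel theorem of \cite{CT}.

\begin{thm}\label{T:cext}
Let $1<\alpha<2\le d$, and let $D\subset\R^d$ be an exterior $C^{1,1}$ open set.
On $(0,\infty)\times D\times D$,
\[
 q_D(t,x,y)\asymp
 \left(1\wedge\frac{\delta_D(x)}{1\wedge t^{1/\alpha}}\right)^{\alpha-1}
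 \left(1\wedge\frac{\delta_D(y)}{1\wedge t^{1/\alpha}}\right)^{\alpha-1}
 \left(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\right).
\]
\end{thm}

Green function estimates are derived from these theorems in \cite{CT} by
integration in $t$, and we do not repeat that calculation.

In what follows, $B(x,r)$ is the open ball with center $x$ and radius $r$, and
$|A|$ is the Lebesgue measure of $A$. The constants $C_1$ and $C_2$ are fixed and
depend only on $d$ and $\alpha$. Other constants may also depend on $D$, but
never on $t$, $x$ or $y$.

\section{Estimates on half-space-like open sets}\label{S:half}

At a fixed distance from the boundary, the two half-spaces that enclose $D$
give the same estimate. By Lemma \ref{L:reduce}, nothing more is needed.

\begin{proof}[Proof of Theorem \ref{T:half}]
For $D=H_0$, estimate \eqref{E:half} follows from the case $t=1$ of Theorem
\ref{T:short}, because
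$p_{H_0}(t,x,y)=t^{-d/\alpha}p_{H_0}(1,t^{-1/\alpha}x,t^{-1/\alpha}y)$. By
translation it holds for every $H_a$.

In general we may assume that $H_a\subset D\subset H_0$ with $a>0$. Put
$F:=H_{2a}$. For $x\in F$ we have
\[
 x_d/2\le\delta_{H_a}(x)\le\delta_D(x)\le\delta_{H_0}(x)=x_d,
\]
so $p_{H_a}\le p_D\le p_{H_0}$ gives \eqref{E:half} for $x,y\in F$. Each point of
$D$ is within distance $2a$ of a point of $F$. Now use Theorem \ref{T:short} for
$t\le1$, and Lemma \ref{L:reduce} with $k=p_D$, $\beta=\alpha/2$ and
$\ell(t)=t^{1/\alpha}$ for $t\ge1$.
\end{proof}

\section{Estimates on exterior open sets}\label{S:ext}

In this section $d>\alpha$, and $D$ is an open set with $D^c\subset B(0,\rho)$ for
some $\rho\ge1$. The key proposition is a quantitative form of
\cite[Proposition 3.1]{CT}. It requires no regularity of $D$.

\begin{prop}\label{P:main}
There is a constant $C_2=C_2(d,\alpha)$ such that, for all $t>0$ and
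$|x|,|y|\ge2\rho$,
\[
 0\le p(t,x,y)-p_D(t,x,y)\le
 C_2\left(\frac{\rho}{|x|\wedge|y|}\right)^{d-\alpha}p(t,x,y).
\]
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{T:ext}]
Choose $R\ge2\rho$ with $C_2(\rho/R)^{d-\alpha}\le1/2$, and put $F:=B(0,R)^c$. Then
$\delta_D\ge1$ on $F$, and
\begin{equation}\label{E:far}
 \tfrac12\,p(t,x,y)\le p_D(t,x,y)\le p(t,x,y)
 \qquad\text{on }(0,\infty)\times F\times F.
\end{equation}
Each point of $D$ is within distance $R$ of a point of $F$. Now use Theorem
\ref{T:short} for $t\le1$, and Lemma \ref{L:reduce} with $k=p_D$,
$\beta=\alpha/2$ and $\ell(t)=1$ for $t\ge1$.
\end{proof}

Transience enters the proof of the proposition through the following classical
bound.

\begin{lemma}\label{L:hit}
For $|x|\ge\rho$ we have $\P_x(\tau_D<\infty)\le(\rho/|x|)^{d-\alpha}$.
\end{lemma}

\begin{proof}
Since $d>\alpha$, the function $u(x):=\int_0^\infty p(t,x,0)\,dt$ is the Riesz
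kernel $c|x|^{\alpha-d}$. It satisfies
$\E_x[u(X_s)]=\int_s^\infty p(t,x,0)\,dt\le u(x)$. Hence, with
$g(x):=1\wedge(\rho/|x|)^{d-\alpha}$, the process $g(X_t)$ is a bounded
right-continuous supermartingale. As $g=1$ on $D^c$, optional stopping gives
$\P_x(\tau_D\le n)\le\E_x[g(X_{\tau_D\wedge n})]\le g(x)$ for every $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
The kernel $r:=p-p_D$ is nonnegative and symmetric, so we may assume that
$|x|\le|y|$. Put $\varepsilon:=(\rho/|x|)^{d-\alpha}$ and $s:=t/2$. By Lemma
\ref{L:hit},
\[
 \int_{\R^d}r(s,x,z)\,dz=\P_x(\tau_D\le s)\le\varepsilon,
 \qquad
 \int_{\R^d}r(s,z,y)\,dz=\P_y(\tau_D\le s)\le\varepsilon.
\]
Subtract the semigroup identity for $p_D$ from the one for $p$. Since
$p_D(s,\cdot,\cdot)\le p(s,\cdot,\cdot)\le C_1s^{-d/\alpha}$, we get
\begin{equation}\label{E:on}
 r(t,x,y)=\int_{\R^d}\big[r(s,x,z)\,p(s,z,y)+p_D(s,x,z)\,r(s,z,y)\big]\,dz
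 \le2\varepsilon\,C_1(t/2)^{-d/\alpha}.
\end{equation}
Next, every $z\in D^c$ satisfies $|z-y|\ge|y|/2\ge|x-y|/4$. Thus \eqref{E:hunt},
\eqref{E:free} and Lemma \ref{L:hit} give
\begin{equation}\label{E:off}
 r(t,x,y)=\E_x\left[p(t-\tau_D,X_{\tau_D},y);\,\tau_D<t\right]
 \le\varepsilon\,C_1\frac{4^{d+\alpha}\,t}{|x-y|^{d+\alpha}}.
\end{equation}
Taking the minimum of \eqref{E:on} and \eqref{E:off} and using the lower bound
in \eqref{E:free}, we obtain $r(t,x,y)\le C_2\,\varepsilon\,p(t,x,y)$ with
$C_2:=C_1^2\,(2^{1+d/\alpha}\vee4^{d+\alpha})$.
\end{proof}

\section{The censored stable process in exterior open sets}\label{S:cens}

Let $1<\alpha<2\le d$, and let $D$ be a $C^{1,1}$ open set with
$D^c\subset B(0,\rho)$, where $\rho\ge1$. Consider the quadratic form
\[
 \mathcal E(u,u):=\frac12\int_D\int_D(u(x)-u(y))^2\,\nu(x-y)\,dx\,dy,
\]
where $\nu(z)=c(d,\alpha)|z|^{-d-\alpha}$ is the L\'evy density of $X$. The closure
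of $(\mathcal E,C_c^\infty(D))$ in $L^2(D)$ defines the censored $\alpha$-stable
process in $D$. The same form on $\{u\in L^2(D):\mathcal E(u,u)<\infty\}$ defines
the reflected $\alpha$-stable process in $\overline D$. Their transition
densities $q_D$ and $\overline q_D$ are symmetric and have the semigroup
property. We use two published facts about them.
\begin{enumerate}
\item[(a)] The killed stable process is a subprocess of the censored process,
which is in turn a subprocess of the reflected one
\cite[Theorem 2.1 and Remark 2.1]{BBC}. Hence
$p_D\le q_D\le\overline q_D$ on $(0,\infty)\times D\times D$.
\item[(b)] If an open set $U$ satisfies $|U\cap B(x,r)|\ge\kappa r^d$ for all
$x\in\overline U$ and $r>0$, and $|\partial U|=0$, then
$\overline q_U(1,x,y)\le c\,p(1,x,y)$ on $U\times U$, with $c=c(d,\alpha,\kappa)$
\cite[Theorem 1.1]{CK}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:cext}]
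The set $D$ satisfies the volume condition in (b) for some $\kappa>0$. For small
$r$ this follows from the $C^{1,1}$ property, for $r\ge2\rho$ from
$D^c\subset B(0,\rho)$, and for the remaining $r$ from monotonicity. Every dilate
of $D$ satisfies the condition with the same $\kappa$. As in
\cite[Section 4]{CT}, scaling now gives
\[
 \overline q_D(t,x,y)
 =t^{-d/\alpha}\,\overline q_{t^{-1/\alpha}D}(1,t^{-1/\alpha}x,t^{-1/\alpha}y)
 \le c\,p(t,x,y),\qquad t>0.
\]
Let $F$ be the set in \eqref{E:far}. By (a),
\[
 \tfrac12\,p\le p_D\le q_D\le\overline q_D\le c\,p
 \qquad\text{on }(0,\infty)\times F\times F.
\]
Now use Theorem \ref{T:cshort} for $t\le1$, and Lemma \ref{L:reduce} with
$k=q_D$, $\beta=\alpha-1$ and $\ell(t)=1$ for $t\ge1$.
\end{proof}

\end{document}
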